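\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remarks}{Remarks}

\newcommand{\D}{\Delta}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\dk}{d_{\mathrm{K}}}
\newcommand{\dw}{d_{\mathrm{W}}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\dloc}{d_{\mathrm{loc}}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Inequalities between probability metrics via geometric sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the inequalities of R\"ollin and Ross
between the local, total variation, Kolmogorov and Wasserstein metrics on the
integers. All five inequalities are obtained, for every order of smoothness
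and with the original exponents. The underlying Landau--Kolmogorov estimate
comes from applying the triangle inequality to a finite geometric sum and then
reading off the coefficients of that sum.
\end{abstract}

\section{Introduction}\label{sec:intro}

How much analysis does it take to pass from a central limit theorem to a local
one? McDonald \cite{McDonald1979} showed that the passage is possible when the
distributions involved are sufficiently smooth, and R\"ollin and Ross
\cite{Rollin2015} turned this principle into a family of inequalities between
probability metrics. They applied these to the Curie--Weiss model and to random
graphs; see Barbour, R\"ollin and Ross \cite{Barbour2019} for a later use.
Their proof rests on a discrete Landau--Kolmogorov inequality with three
independent norm exponents, which they quote from Kwong and Zettl
\cite{Kwong1992}, Theorem~4.1. In this note we derive the whole family from the
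identity $(1-x)(1+x+\cdots+x^{n-1})=1-x^n$.

For $f\colon\IZ\to\IR$, write
\[
 \norm{f}_1=\sum_{j\in\IZ}|f(j)|,\qquad
 \norm{f}_\infty=\sup_{j\in\IZ}|f(j)|,\qquad
 \D f(j)=f(j+1)-f(j),
\]
and let $\D^k$ be the $k$th power of the operator $\D$. A typical member of the
family says that, if $F$ and $G$ are the distribution functions of two laws on
$\IZ$, then
\begin{equation}\label{eq:typical}
 \norm{\D F-\D G}_\infty\le
 C\,\norm{F-G}_\infty^{1/2}\bigl(\norm{\D^3F}_1+\norm{\D^3G}_1\bigr)^{1/2}.
\end{equation}
The idea of the proof can already be seen in this case.

\subsection*{The second order case}

For bounded $g$ and $t\ge0$, the function $g-t\D g=(1+t)g-tg(\cdot+1)$ has
supremum norm at least $\norm{g}_\infty$. Taking $f=F-G$ and $g=f+t\D f$ gives
\[
 \norm{f+t\D f}_\infty\le\norm{f-t^2\D^2f}_\infty,
 \qquad\text{hence}\qquad
 t\norm{\D f}_\infty\le2\norm{f}_\infty+t^2\norm{\D^2f}_\infty .
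\]
Now use $\norm{\D^2f}_\infty\le\frac12\norm{\D^3f}_1$ (see \eqref{eq:sup}
below), divide by $t$ and minimize. The result is \eqref{eq:typical} with
$C=2$. For higher orders, we replace $f+t\D f$ by a longer geometric sum.

\subsection*{Earlier proofs}

The estimate that we need, Lemma~\ref{lem:LK}, is classical, and our
contribution is only its proof. The usual arguments, going back to Landau
\cite{Landau1913}, start from Taylor's formula and a bound on its remainder.
Higher orders are then reached by induction from order two, or by evaluating
the Taylor polynomial at several points and solving a Vandermonde system; for
the latter see DeVore and Lorentz \cite{DeVore1993}, Theorem~5.6 on page~38,
and Balazard \cite{Balazard2020}, Section~4. On $\IZ$ the step in Taylor's
formula must be an integer, so the optimal step has to be rounded.
Alternatively, one can expand the semigroup $e^{t\D}$ with an integral
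remainder, as in the Kallman--Rota inequality \cite{Kallman1970}, or transfer
the inequality for derivatives to this semigroup by duality, following Certain
and Kurtz \cite{Certain1977}. Gesztesy, Nichols and Stanfill
\cite{Gesztesy2021} survey the semigroup methods. (The acknowledgements of
\cite{Rollin2015} mention direct proofs in an earlier manuscript, which we have
not seen.)

Here the Taylor expansion and its remainder estimate are dispensed with
altogether, because the geometric sum telescopes exactly. It does so for every
order and every real $t$, so there is also no induction on the order, no
rounding and no semigroup.

Two ingredients are borrowed. One is the Vandermonde step just mentioned. The
other is the inequality $\norm{g}\le\norm{g-t\D g}$, which says that $\D$ is
dissipative in the sense of Lumer and Phillips \cite{Lumer1961}; Gindler and
Goldstein \cite{Gindler1981} used this property to prove series inequalities.
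The closest earlier argument that we know is Kwong and Zettl's proof of Kato's
inequality \cite{Kato1971}, reproduced in \cite{Gesztesy2021}, Theorem~2.5,
which tests the dissipativity of an operator $A$ on the vector $f+tAf$; see
also Hayashi and Ozawa \cite{Hayashi2017}. Those arguments rely on an inner
product, and so do not apply to $\norm{\cdot}_1$ or $\norm{\cdot}_\infty$.

Section~\ref{sec:main} contains the complete proof, which uses none of the
results cited above, followed by some remarks.

\section{Main result}\label{sec:main}

We begin with the Landau--Kolmogorov estimate, which is needed in only one norm
at a time.

\begin{lemma}\label{lem:LK}
For each integer $n\ge1$ there is a constant $C_n\ge1$ with the following
property. Let $\norm{\cdot}$ be either $\norm{\cdot}_1$ or
$\norm{\cdot}_\infty$, and let $0<a,b<\infty$. If $f\colon\IZ\to\IR$ satisfies
$\norm{f}\le a$ and $\norm{\D^nf}\le b$, then
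\[
 \norm{\D^kf}\le C_n\,a^{1-k/n}\,b^{k/n},\qquad k=0,\dots,n.
\]
\end{lemma}

\begin{proof}
The case $k=n$ holds by assumption. For $t\ge0$, put
\[
 g_t=f+t\D f+\cdots+t^{n-1}\D^{n-1}f .
\]
This is a linear combination of translates of $f$, so $\norm{g_t}<\infty$. By
the triangle inequality and translation invariance,
\[
 \norm{g_t}\le\norm{(1+t)g_t-t\,g_t(\cdot+1)}
 =\norm{g_t-t\D g_t}=\norm{f-t^n\D^nf}\le a+t^nb .
\]
With $\tau=(a/b)^{1/n}$, it follows that
\begin{equation}\label{eq:bounded}
 \norm{g_t}\le2a\qquad\text{for }0\le t\le\tau .
\end{equation}
It remains to recover the coefficients of the polynomial $t\mapsto g_t$ from
its values. The equations
\[
 g_{i\tau/n}=\sum_{k=0}^{n-1}(i/n)^k\,\tau^k\D^kf,\qquad i=1,\dots,n,
\]
have the invertible Vandermonde matrix $((i/n)^k)$, whose inverse $(c_{ki})$
depends only on $n$. Hence $\tau^k\D^kf=\sum_{i}c_{ki}\,g_{i\tau/n}$ for $k<n$,
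and \eqref{eq:bounded} gives
\[
 \norm{\D^kf}\le2a\tau^{-k}\sum_{i=1}^n|c_{ki}|
 =\Bigl(2\sum_{i=1}^n|c_{ki}|\Bigr)a^{1-k/n}b^{k/n}.\qedhere
\]
\end{proof}

Now let $F$ and $G$ be distribution functions of probability laws on $\IZ$,
regarded as functions on $\IZ$. Their Kolmogorov, Wasserstein, local and total
variation distances are, respectively,
\begin{align*}
 \dk(F,G)&=\norm{F-G}_\infty, & \dw(F,G)&=\norm{F-G}_1,\\
 \dloc(F,G)&=\norm{\D F-\D G}_\infty, & \dtv(F,G)&=\tfrac12\norm{\D F-\D G}_1 .
\end{align*}
For an integer $m\ge1$, the moving average
\[
 \bar F^m(j)=\frac1m\sum_{i=0}^{m-1}F(j-i)
\]
is again such a distribution function. No moments are assumed, so $\dw(F,G)$
may be infinite. We read $x^0$ as $1$ for all $x\in[0,\infty]$.

\begin{theorem}[{R\"ollin and Ross \cite{Rollin2015}, Theorem~2.2}]
\label{thm:main}
Let $l,m\ge1$ be integers. There is a constant $C>0$, depending only on $l$,
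for which any two distribution functions $F$ and $G$ of laws on $\IZ$ satisfy
\[
 d_1(\bar F^m,\bar G^m)\le C\,d_2(F,G)^{1-\beta}
 \bigl(\norm{\D^{l+1}\bar F^m}_1+\norm{\D^{l+1}\bar G^m}_1\bigr)^{\beta}
\]
whenever $(d_1,d_2,\beta)$ is a row of the following table.
\[
\begin{array}{llll}
\hline
 & d_1 & d_2 & \beta\\
\hline
\textup{(i)}   & \dloc & \dtv & 1/l\\
\textup{(ii)}  & \dloc & \dk  & 1/l\\
\textup{(iii)} & \dloc & \dw  & 2/(l+1)\\
\textup{(iv)}  & \dtv  & \dw  & 1/(l+1)\\
\textup{(v)}   & \dk   & \dw  & 1/(l+1)\\
\hline
\end{array}
\]
\end{theorem}

\begin{proof}
If $h\colon\IZ\to\IR$ tends to zero at $\pm\infty$, then
$h(j)=\sum_{i<j}\D h(i)=-\sum_{i\ge j}\D h(i)$, so
\begin{equation}\label{eq:sup}
 \norm{h}_\infty\le\tfrac12\norm{\D h}_1 .
\end{equation}
In particular $\dk\le\dtv$, so that (ii) implies (i) and (iv) implies (v).

We may assume that $F\ne G$. Put
\[
 f=\bar F^m-\bar G^m,\qquad
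 b=\norm{\D^{l+1}\bar F^m}_1+\norm{\D^{l+1}\bar G^m}_1 .
\]
As $\D\bar F^m$ and $\D\bar G^m$ are probability mass functions, all their
differences are summable and, by \eqref{eq:sup}, not identically zero. Thus
$0<b<\infty$. Since $f$ is an average of translates of $F-G$, and by
\eqref{eq:sup},
\begin{equation}\label{eq:data}
 \norm{f}_\infty\le\dk(F,G),\qquad \norm{f}_1\le\dw(F,G),\qquad
 \norm{\D^lf}_\infty\le\norm{\D^{l+1}f}_1\le b .
\end{equation}
Lemma~\ref{lem:LK} for $\norm{\cdot}_\infty$, with $n=l$ and $k=1$, now gives
(ii):
\[
 \dloc(\bar F^m,\bar G^m)=\norm{\D f}_\infty
 \le C_l\,\dk(F,G)^{1-1/l}\,b^{1/l}.
\]
If $\dw(F,G)<\infty$, then \eqref{eq:sup} and Lemma~\ref{lem:LK} for
$\norm{\cdot}_1$, with $n=l+1$ and $k=2,1$, give (iii) and (iv):
\begin{align*}
 \dloc(\bar F^m,\bar G^m)&\le\tfrac12\norm{\D^2f}_1
   \le C_{l+1}\,\dw(F,G)^{1-2/(l+1)}\,b^{2/(l+1)},\\
 \dtv(\bar F^m,\bar G^m)&=\tfrac12\norm{\D f}_1
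   \le C_{l+1}\,\dw(F,G)^{1-1/(l+1)}\,b^{1/(l+1)}.
\end{align*}
If $\dw(F,G)=\infty$, these right-hand sides are infinite, except in (iii) with
$l=1$, and that case is the last part of \eqref{eq:data}. So we may take
$C=\max\{C_l,C_{l+1}\}$.
\end{proof}

\begin{remarks}\leavevmode
\begin{enumerate}
\item The proof of Lemma~\ref{lem:LK} uses nothing about the shift except that
it is linear and does not increase the norm. The lemma therefore holds, with
the same proof and constant, when $\D$ is replaced by $P-I$ for any linear
contraction $P$ of a normed space, for instance a Markov kernel.

\item Theorem~\ref{thm:main} does not specify $C$, but an explicit value also
follows from \eqref{eq:bounded}. Replace the Vandermonde step by Markov's
inequality (see \cite{DeVore1993}, Chapter~4), which states that a real
polynomial $q$ of degree at most $d$ satisfies
\[
 \max_{[0,\tau]}|q'|\le\frac{2d^2}{\tau}\max_{[0,\tau]}|q| .
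\]
For $1\le k<n$, apply it $k$ times, to $q(t)=g_t(j)$ for each $j$ in the case of
$\norm{\cdot}_\infty$, and to $q(t)=\sum_jg_t(j)\sgn\D^kf(j)$ in the case of
$\norm{\cdot}_1$. Evaluating $q^{(k)}$ at $0$ gives
\[
 \norm{\D^kf}\le\frac{2^{k+1}(n-1)^{2k}}{k!}\,a^{1-k/n}b^{k/n}.
\]
Hence one may take $C=2l^4$ in (iii) and $C=4l^2$ in the other four cases.

\item The method does not produce optimal constants. For example, we obtained
\eqref{eq:typical} with $C=2$, whereas \cite{Rollin2015}, Remark~2.1, quotes
the value $\sqrt2$ from \cite{Kwong1992}.
\end{enumerate}
\end{remarks}

\end{document}
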